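\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{known}[equation]{Known results}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tX}{\tilde{X}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}

\title[The signature of smoothings]{A short proof of the Koll\'ar--N\'emethi
bounds\\ on the signature of smoothings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Durfee asked whether the signature of a smoothing of a normal surface
singularity is nonpositive. Koll\'ar and N\'emethi showed that it is, with
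explicit bounds, for hypersurfaces and for Gorenstein singularities whose
resolution lattice is unimodular.

We deduce both of their bounds, in a sharper form, from one inequality for the
colength of a product of two ideals. That inequality is proved by a short
induction on the embedding dimension.
\end{abstract}

\maketitle

\section{Introduction}

{\bf Durfee's inequalities.}
Throughout, $(X,0)$ is a complex normal surface germ which is not smooth, and
$e\geq 3$ is its embedding dimension. Its minimal resolution $\tX\to X$ has
canonical class $K$ and reduced exceptional curve $E=E_1+\dots+E_s$, and
$p_g=h^1(\cO_{\tX})$ is the {\it geometric genus}. Given a smoothing, we write
$\mu$ for the second Betti number of the Milnor fiber, and $\sigma$ and $\mu_0$
for the {\it signature} and the nullity of its intersection form.

Durfee \cite{Durfee} proposed the {\it weak inequality} $\sigma\leq 0$ and, for
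complete intersections, the {\it strong inequality} $6p_g\leq\mu$. When $(X,0)$
is Gorenstein, the classical formulas
\begin{equation}\label{eq:sigma}
-\sigma=8p_g+K^2+s,\qquad \mu_0=b_1(E)
\end{equation}
move the problem to the resolution \cite{Durfee,Steenbrink,Wahl}. Here $b_1(E)$
is also the first Betti number of the link.

\begin{known}
Neither inequality is true in the generality in which it was proposed
\cite{Wahl,KeN}. The main theorem of Koll\'ar and N\'emethi \cite{KN} consists
of the bounds

\vspace{1mm}

$-\sigma\geq 2^{4-e}(p_g+1)$ for Gorenstein germs with unimodular resolution
lattice,

$-\sigma\geq 1+\mu_0$ for hypersurfaces.

\vspace{1mm}

\noindent
Both rest on a colength estimate which de Fernex proves in an appendix to
\cite{KN}, by monomial degeneration, radial sums, H\"older's inequality and a
study of the equality case. The second bound also uses estimates involving the
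maximal cycle, the semicontinuity of $p_g$, and theorems of Tomari and Ashikaga
on double and triple points.

Stronger results for hypersurfaces came later, by other methods. Enokizono
\cite{En1} obtained $-\sigma\geq 2p_g+s+1$ for $p_g>0$ from his slope equality
for fibrations in plane curves, and he treated complete intersections in
\cite{En2}. For the recent inequality $6p_g\leq\mu-\nu+1$, where $\nu$ is the
multiplicity, see the account by Liu, Yau and Zhang \cite[\S1]{LYZ}. These
results do not apply to general Gorenstein germs.
\end{known}

The purpose of this note is to give a short proof of the theorem of \cite{KN}.
The argument yields a little more.

\begin{theorem}\label{th:main}
Suppose that $(X,0)$ is Gorenstein and that $\sigma$ is the signature of one of
its smoothings.
\begin{enumerate}
\item If the intersection form of the resolution is unimodular, then
$$-\sigma\geq 2^{4-e}p_g+4\geq 2^{4-e}(p_g+1).$$
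\item If $(X,0)$ is a hypersurface, then
$$-\sigma\geq p_g+s+\mu_0\geq 1+\mu_0.$$
\end{enumerate}
\end{theorem}

For an ideal $\fa$ of finite colength in a local ring $(R,\fm)$, let
$\lambda(\fa)$ be the length of $R/\fa$ and $t(\fa)$ the length of the socle
$(\fa:\fm)/\fa$. We allow $\fa=R$. Each part of the theorem is one application
of the inequality
\begin{equation}\label{eq:key}
\lambda(\fa\fb)\leq 2^{e-1}\bigl(\lambda(\fa)+\lambda(\fb)\bigr)-2^{e-2}\,t(\fb),
\end{equation}
which is Lemma \ref{lem:product}. De Fernex's estimate for two proper ideals is
\eqref{eq:key} with $1$ in place of $2^{e-2}t(\fb)$.

There are three simplifications. First, the proof of \eqref{eq:key} needs only
the additivity of length. Second, the socle term, which the induction produces
by itself, accounts for $\mu_0$. The multiplicity therefore never appears, and
neither do semicontinuity and the theorems on double and triple points. Third,
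we apply Riemann--Roch and duality to arbitrary cycles, effective or not. This
removes the study of cycles of minimal Euler characteristic in \cite[\S2]{KN}.

\medskip

{\bf Sources of the ideas.}
The plan for part (1), which combines a theorem of Elkies with duality and a
product of ideals, is that of \cite{KN}. For part (2) we compare the square of
the adjoint ideal with the bicanonical ideal, and we claim no novelty for this
comparison; see also \cite[Remark 11.4.8]{NS}. Without the socle term it gives
$-\sigma\geq p_g+s$. We recall this as the bound stated in the journal version
\cite{KN17}, whose text was not available to us. It does not imply
$-\sigma\geq 1+\mu_0$: the cone over a smooth plane quartic has $p_g+s=5$ and
$\mu_0=6$. Slicing an ideal along powers of one variable, as in the Appendix, is
a device from the theory of multiplicities; compare Lech \cite{Lech} and Mumford
\cite{Mumford}.

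\section{Euler characteristics and colengths on a resolution}\label{s:2}

In Sections \ref{s:2}--\ref{s:4} the germ $(X,0)$ is Gorenstein, with local ring
$(R,\fm)$, and $\tX$ is regarded as a projective scheme over $R$. Let
$L=\bigoplus\Z E_i$, with its negative definite intersection form. A generator
of $\omega_X$ identifies $\omega_{\tX}$ with $\cO_{\tX}(-Z_K)$ for a cycle
$Z_K\in L$. For every $l\in L$ put
$$
\chi(l)=-\tfrac12(l,l-Z_K),\qquad I(l)=H^0(\cO_{\tX}(-l)).
$$
By normality $H^0(\cO_{\tX\setminus E})=R$, so $I(l)$ is an ideal of $R$. It has
finite colength, and $I(l)I(l')\subset I(l+l')$.

We use two standard facts about a line bundle $\cL$ on $\tX$.

\vspace{1mm}

{\it Vanishing} \cite[Theorem 6.4.3]{Nbook}: if $\deg\cL|_{E_i}\geq 0$ for all
$i$, then $H^1(\omega_{\tX}\otimes\cL)=0$.

{\it Duality} \cite{Lipman}: the local cohomology group
$H^1_E(\omega_{\tX}\otimes\cL^{-1})$ is dual to $H^1(\cL)$.

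\begin{proposition}\label{prop:RR}
With this notation,
\begin{enumerate}
\item $\lambda(I(Z_K))=p_g$ and $\lambda(I(2Z_K))=p_g-K^2$;
\item $\lambda(I(l))+\lambda(I(Z_K-l))\leq p_g+\chi(l)$ for every $l\in L$.
\end{enumerate}
\end{proposition}

\begin{proof}
We start from the local Riemann--Roch formula (cf.\ \cite{Kato})
\begin{equation}\label{eq:RR}
\lambda(I(l))+h^1(\cO_{\tX}(-l))=p_g+\chi(l).
\end{equation}
It is clear for $l=0$. When $l$ is replaced by $l+E_i$, both sides change by
$\chi(\cO_{E_i}(-l))=\chi(E_i)-(l,E_i)$, the left one by the cohomology sequence
of
$$
0\to\cO_{\tX}(-l-E_i)\to\cO_{\tX}(-l)\to\cO_{E_i}(-l)\to 0.
$$
Hence \eqref{eq:RR} holds on all of $L$.

Since the resolution is minimal, $(K,E_i)\geq 0$ for all $i$. So the $h^1$ in
\eqref{eq:RR} vanishes for $l=Z_K$ and for $l=2Z_K$, and this is (1).

The sections of $\omega_{\tX}(l)$ over $\tX\setminus E$ form $R$, and those over
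$\tX$ form $I(Z_K-l)$. Thus $R/I(Z_K-l)$ embeds in $H^1_E(\omega_{\tX}(l))$. By
duality $\lambda(I(Z_K-l))\leq h^1(\cO_{\tX}(-l))$, and \eqref{eq:RR} gives (2).
\end{proof}

\section{The unimodular case}\label{s:3}

\begin{proof}[Proof of Theorem \ref{th:main}(1)]
If $p_g=0$, then $(X,0)$ is a Du~Val singularity. The only unimodular one is
$E_8$, for which $-\sigma=8$. So let $p_g>0$.

Since $\chi$ takes integer values, $(l,l)\equiv(l,Z_K)\pmod 2$ for all $l\in L$.
Elkies's bound (Lemma \ref{lem:Elkies}), applied to $L$ with the sign of the
form reversed, gives an $l\in L$ with $-(Z_K-2l)^2\leq s$. Then
$$
8\chi(l)=K^2-(Z_K-2l)^2\leq K^2+s .
$$
The product of $I(l)$ and $I(Z_K-l)$ lies in $I(Z_K)$, which has colength
$p_g>0$. Hence one of the two factors is a proper ideal. Call it $\fb$ and the
other one $\fa$, so that $\lambda(\fa\fb)\geq p_g$ and $t(\fb)\geq 1$. Now
\eqref{eq:sigma}, Proposition \ref{prop:RR}(2) and \eqref{eq:key} give, in turn,
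\[
-\sigma\geq 8\bigl(p_g+\chi(l)\bigr)
\geq 8\bigl(\lambda(\fa)+\lambda(\fb)\bigr)
\geq 2^{4-e}p_g+4.\qedhere
\]
\end{proof}

\section{The hypersurface case}\label{s:4}

\begin{lemma}\label{lem:socle}
We have $2\,t(I(Z_K))\geq b_1(E)$.
\end{lemma}

\begin{proof}
Since $H^1(\omega_{\tX})=0$, the adjunction sequence
$0\to\omega_{\tX}\to\omega_{\tX}(E)\to\omega_E\to0$ shows that
$I(Z_K-E)/I(Z_K)\cong H^0(\omega_E)$. This module is killed by $\fm=I(E)$, so
$t(I(Z_K))\geq h^0(\omega_E)=h^1(\cO_E)$.

Finally, $2h^1(\cO_E)\geq b_1(E)$, as for any reduced projective curve. Indeed,
let $g$ be the sum of the geometric genera of the $E_i$, and write
$b_1(E)=2g+c$ with $c\geq0$. The normalization sequence gives
$h^1(\cO_E)\geq g+c$, because a point with $r$ branches has $\delta$-invariant
at least $r-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(2)]
Here $e=3$. Take $\fa=\fb=I(Z_K)$, so that $\fa\fb\subset I(2Z_K)$. By
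Proposition \ref{prop:RR}(1), \eqref{eq:key} and Lemma \ref{lem:socle},
$$
p_g-K^2\leq\lambda(\fa\fb)\leq 8p_g-2\,t(\fb)\leq 8p_g-\mu_0 .
$$
Therefore $-\sigma=8p_g+K^2+s\geq p_g+s+\mu_0$.
\end{proof}

\section{Elkies's bound}\label{s:5}

The next statement is the part of Elkies's theorem \cite{Elkies} that is quoted
in \cite{KN}. For completeness we include a variant of his theta series
argument.

\begin{lemma}\label{lem:Elkies}
Let $\Lambda$ be a positive definite unimodular integral lattice of rank $s$.
Let $w\in\Lambda$ satisfy $(v,w)\equiv(v,v)\pmod2$ for all $v\in\Lambda$. Then
$n:=\min\{(\xi,\xi):\xi\in w+2\Lambda\}$ is at most $s$.
\end{lemma}

\begin{proof}
For $z$ in the upper half plane, let $A(z)$ and $C(z)$ be the sums of
$\exp(\pi i z(v,v))$ over $\Lambda$ and over $\frac w2+\Lambda$ respectively.
Put
$$
B(z)=A(z+1)=\sum_{v\in\Lambda}(-1)^{(v,w)}\exp(\pi iz(v,v)).
$$
By Poisson summation, $z\mapsto-1/z$ takes $(A,B,C)$ to $(z/i)^{s/2}(A,C,B)$.
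The product $AB$ is a power series in $q=\exp(2\pi iz)$ with constant term $1$.
All norms in $w+2\Lambda$ are congruent modulo $8$, so $C^8$ is a power series
in $q$ of order exactly $n$. Thus $(ABC)^8$ is a nonzero modular form of weight
$12s$ for $SL_2(\Z)$, with a zero of order $n$ at the cusp. The valence formula
\cite[Ch.~VII, \S3]{Serre} bounds this order by one twelfth of the weight.
\end{proof}

\section{Appendix: The colength inequality}\label{s:6}

\begin{lemma}\label{lem:product}
Let $(R,\fm)$ be a Noetherian local ring such that $\fm$ can be generated by $e$
elements, and let $\fa,\fb$ be ideals of finite colength. If $e\geq2$, then
$$
\lambda(\fa\fb)\leq 2^{e-1}\bigl(\lambda(\fa)+\lambda(\fb)\bigr)-2^{e-2}\,t(\fb).
$$
If $e=1$, the same holds without the last term.
\end{lemma}

\begin{proof}
If $e=1$, then $\lambda(\fm^n)\leq n$ for all $n$, and the claim follows from
$\fa\fb\supset\fm^{\lambda(\fa)}\fm^{\lambda(\fb)}$.

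Let $e\geq2$, let $x$ be one of the generators of $\fm$, and put $\bar R=R/(x)$.
For $i\geq0$ let $\fa_i\subset\bar R$ be the image of $(\fa:x^i)$, and use the
same notation for $\fb$ and $\fa\fb$. Multiplication by $x^i$ identifies
$\bar R/\fa_i$ with $(\fa+x^iR)/(\fa+x^{i+1}R)$. Hence
$\lambda(\fa)=\sum_{i\geq0}\lambda(\fa_i)$, where the colengths on the right are
taken in $\bar R$.

Clearly $\fa_i\fb_i\subset(\fa\fb)_{2i}$ and
$\fa_i\fb_{i+1}\subset(\fa\fb)_{2i+1}$. The induction hypothesis for $\bar R$,
with its socle term dropped, gives
\begin{align*}
\lambda(\fa\fb)
&\leq\sum_{i\geq0}\bigl(\lambda(\fa_i\fb_i)+\lambda(\fa_i\fb_{i+1})\bigr)\\
&\leq 2^{e-2}\sum_{i\geq0}
 \bigl(2\lambda(\fa_i)+\lambda(\fb_i)+\lambda(\fb_{i+1})\bigr)\\
&=2^{e-1}\bigl(\lambda(\fa)+\lambda(\fb)\bigr)-2^{e-2}\lambda(\fb_0).
\end{align*}
Here $\lambda(\fb_0)$ is the length of the cokernel of $x$ acting on $R/\fb$.
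The kernel has the same length and contains the socle, so
$\lambda(\fb_0)\geq t(\fb)$.
\end{proof}

\begin{example}
For $R=\C[[x,y]]$ and $\fa=\fb=\fm^k$ we have $\lambda(\fb)=k(k+1)/2$,
$t(\fb)=k$ and $\lambda(\fa\fb)=k(2k+1)$. So Lemma \ref{lem:product} is an
equality for every $k$.
\end{example}

\end{document}
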